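\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\gamma}
\newcommand{\s}{\sigma}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\diam}{\operatorname{diam}}

\begin{document}

\title{The Phase Diagram of the Planar Ising Model in a Decaying Magnetic Field, Including the Critical Amplitude}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the ferromagnetic nearest neighbor Ising model on $\Z^2$ in the field $h^*|x|^{-\alpha}$, and decide for all $\beta$, $\alpha$ and $h^*$ whether the DLR measure is unique. For $\beta>\beta_c$ and $\alpha=1$ there is an explicit amplitude $h_c$ such that a phase transition occurs if $h^*<h_c$, while uniqueness holds if $h^*>h_c$ and also at $h^*=h_c$. For fields which differ from $h_c/|x|$ by $O(|x|^{-2})$ we find a series whose divergence is necessary and sufficient for uniqueness.
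\end{abstract}

\section{Introduction}

A constant magnetic field removes the phase transition of the ferromagnetic Ising model, whereas a summable field leaves it intact \cite{BC}. Fields decaying as a power lie between these cases, and we shall locate exactly where the change occurs in two dimensions. Our hamiltonians are
\[
H^w_\La(\s)=-J\sum_{\{x,y\}\cap\La\ne\emptyset,\ |x-y|=1}\s(x)\s(y)-\sum_{x\in\La}h(x)\s(x),
\]
where $\La\subset\Z^2$ is finite, $\s=w$ outside $\La$, $J>0$, $|x|=|x_1|+|x_2|$, and each pair is counted once. By a phase transition we mean the existence of more than one DLR measure.

Bissacot, Cassandro, Cioletti and Presutti \cite{BCCP} studied, in all dimensions $d\ge2$, the field
\begin{equation}\label{field}
h(x)=h^*|x|^{-\alpha}\quad(x\neq0),\qquad h(0)=h^*,\qquad \alpha,h^*>0 .
\end{equation}
For large $\beta$ they obtained uniqueness when $\alpha<1$, and a phase transition when $\alpha>1$ or when $\alpha=1$ and $h^*$ is small. They left the rest of the case $\alpha=1$ open and suggested a link with the Wulff problem. Cioletti and Vila \cite{CV} extended uniqueness for $\alpha<1$ to all temperatures. Decaying fields have since been considered for long range interactions \cite{BEEKR,ABEH} and on a half space \cite{BM}. The related competition between minus boundary conditions on a box of side $L$ and a constant field of order $1/L$ is studied in \cite{SS,IOSV}.

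When $\alpha=1$, the gain in field energy and the surface cost of a plus droplet of radius $R$ around the origin are both of order $R$. Comparing them singles out a critical amplitude. At this amplitude they cancel on every scale, so large deviation estimates do not decide the question. We shall estimate the total weight of the droplets up to multiplicative constants.

Let $\beta>\beta_c$, that is $\sinh2\beta J>1$, and let $m=(1-(\sinh 2\beta J)^{-4})^{1/8}$ be the spontaneous magnetization. The Wulff shape \cite{ABSZ} is
\[
W=\{z\in\mathbb R^2:\cosh z_1+\cosh z_2\le b\},\qquad b=\sinh2\beta J+\frac1{\sinh2\beta J}.
\]
Put $\tau_0=\operatorname{arccosh}(b-1)$ and $\psi(\theta)=2\operatorname{arccosh}\frac{b}{2\cosh(\theta/2)}$. The function $\psi$ decreases on $[0,\tau_0]$ to $\psi(\tau_0)=\tau_0$. Hence there is a unique $\la>0$ with
\begin{equation}\label{lambda}
\int_0^{\tau_0}e^{(\psi(\theta)-\tau_0)/\la}\,d\theta=\la,
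\qquad\text{and we set}\qquad h_c=\frac{\la}{2\beta m}.
\end{equation}

\begin{theorem}\label{main}
On $\Z^2$ with the field \eqref{field} there is a phase transition if and only if $\beta>\beta_c$ and either $\alpha>1$, or $\alpha=1$ and $h^*<h_c$. In particular the DLR measure is unique at $\alpha=1$, $h^*=h_c$.
\end{theorem}

This will be a consequence of an exact test in the critical window.

\begin{theorem}\label{test}
Let $\beta>\beta_c$ and let $h\ge0$ satisfy $h(x)=h_c/|x|+O(|x|^{-2})$. The DLR measure on $\Z^2$ is unique if and only if
\begin{equation}\label{series}
\sum_{n\ge1}\frac{e^{G(n)}}{\sqrt n}=\infty,\qquad\text{where}\quad
G(n)=2\beta m\sum_{0<|x|\le n}\Big(h(x)-\frac{h_c}{|x|}\Big).
\end{equation}
\end{theorem}

For instance, if $h(x)=h_c/(|x|+a)$ with $a>0$, then $G(n)=-4a\la\log n+O(1)$. Thus uniqueness holds exactly when $a\le1/(8\la)$. Our results are confined to $d=2$.

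The two halves of Theorem \ref{test} are proved in Sections \ref{sec:2} and \ref{sec:4}. Both rest on the droplet estimate of Section \ref{sec:3}, where the critical field is used to turn the boundary of a droplet into a Markov chain circling the origin. The contour weights and skeletons come from \cite{DKS,PV}. The cone decomposition is that of Campanino, Ioffe and Velenik \cite{CIV}, and its conversion into an exact renewal structure follows an idea of Ott and Velenik \cite{OV}; we prove the versions we need. The local bound on the chain uses the method of Nash \cite{N}.

\section{Existence of phase transitions}\label{sec:2}

Until the proof of Theorem \ref{main}, $\beta$ and $h$ are as in Theorem \ref{test}. The aim of this section is the following.

\begin{theorem}\label{exist}
If the series in \eqref{series} converges, there is a phase transition.
\end{theorem}

We write $\langle\cdot\rangle^\pm_{\La,h}$ for finite volume expectations, $\mu^\pm_h$ for the plus and minus states, and $\mu^\pm$ when the field is zero. Also $h(A)=\sum_{x\in A}h(x)$ and $\La_n=[-n,n]^2\cap\Z^2$. Positive constants $c,C$ may change from line to line and depend on parameters already fixed.

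Besides the FKG, GKS and GHS inequalities (see \cite{FV}) we use three known facts. By \cite[Theorem 1.1]{DSS}, for every field $k$ and every $\beta$,
\begin{equation}\label{dss}
\langle\s(x)\rangle^+_{\La,k}-\langle\s(x)\rangle^-_{\La,k}\le2\langle\s(x)\rangle^+_{\La,0}.
\end{equation}
Next, uniformly in the fields $k\ge0$,
\begin{equation}\label{relax}
0\le\langle\s(x)\rangle^+_{\La,k}-\mu^+_k(\s(x))\le Ce^{-c\,d(x,\La^c)}.
\end{equation}
For $k=0$ this is the standard consequence of \cite{CCS}, and by GHS the difference is largest at $k=0$. Finally let $\tau(x)=\max_{z\in W}z\cdot x$. The two point function at the dual temperature satisfies
\begin{equation}\label{dual}
-\lim_{n\to\infty}\tfrac1n\log\langle\s(0)\s(nx)\rangle^*=\tau(x),\qquad
\langle\s(0)\s(x)\rangle^*\le e^{-\tau(x)},
\end{equation}
by \cite[Theorem 2]{BD} and supermultiplicativity.

\begin{definition}
Let $\mathbb T$ be the triangular lattice obtained from $\Z^2$ by joining each $x$ also to $x\pm(1,-1)$. Clusters and circuits of sites refer to $\mathbb T$. Let $\mathbb H$ be the dual hexagonal lattice, whose vertices are the triangles of $\mathbb T$. We draw both triangles of a unit square at its center, so the edges of $\mathbb H$ have length one or zero.

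A contour is a cycle $\g$ of $\mathbb H$. We call $I(\g)$ the set of sites inside $\g$, and $\partial\g$ the set of sites of its triangles. A point is the midpoint of an edge of length one; it is horizontal if the edge is. A line is a self-avoiding path of $\mathbb H$ between two points, which may coincide. Its length is $|\g|$ and its displacement is $X(\g)$.
\end{definition}

For finite sets $A,B$ of triangles, let $\pi(A|B)$ be the $\mu^-$ probability that the three spins agree in each triangle of $A$, given that they do in each triangle of $B$. For a line or contour put
\[
q(\g|B)=e^{-2\beta J|\g|}\,\pi(\g|B)\,\mathbf 1_{\g\cap B=\emptyset},\qquad q(\g)=q(\g|\emptyset).
\]
These weights are invariant under reversal, translations and the two diagonal reflections. Sums over lines with no specified endpoint are taken modulo translations, or from a given point if $B\neq\emptyset$.

\begin{lemma}\label{weights}
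Uniformly in $B$ the following hold.
\begin{enumerate}
\item[(a)] $\pi(A|B)$ is increasing in $B$ and at least $c^{|A|}$. For a concatenation, $q(\g\g'|B)=q(\g|B)\,q(\g'|B\cup\g)$.
\item[(b)] $\sum_{\g:x\to y}q(\g|B)\le Ce^{-\tau(y-x)}$, and $\sum_\g q(\g)e^{t\cdot X(\g)}=\infty$ if $t\notin W$.
\item[(c)] $\sum_{|\g|=L}q(\g|B)\le Ce^{-cL}$.
\item[(d)] $\pi(A|B\cup B')\le\pi(A|B)\exp\big(C\sum_{a\in A}e^{-c\,d(a,B')}\big)$.
\end{enumerate}
\end{lemma}

\noindent{\bf Proof.}
We may argue in a large box with minus boundary conditions and pass to the limit. Conditioning on $B$ makes some couplings infinite, so (a) follows from GKS.

The boundaries between opposite spins form a gas of disjoint contours with weights $e^{-2\beta J|\g|}$. If $\Xi(A)$ is its partition function on $\mathbb H\setminus A$, then $\pi(A|B)=\Xi(A\cup B)/\Xi(B)$. This gas is the high temperature expansion of an Ising model on $\mathbb H$ with infinite couplings on the edges of length zero, which is the dual model on the square lattice. Up to a constant, the first sum in (b) is thus part of the expansion of at most four two point functions on $\mathbb H\setminus B$. GKS and \eqref{dual} give the bound. Conversely, each graph in the expansion of $\langle\s(0)\s(x)\rangle^*$ splits into a path of $\mathbb H$ and cycles disjoint from it. So the second sum is at least $c\sum_{x\ne0}\langle\s(0)\s(x)\rangle^*e^{t\cdot x}$, which diverges for $t\notin W$.

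Given an integer $s$, the skeleton $u_0,\dots,u_n$ of a line is defined as follows: $u_0$ is its initial point, and $u_{i+1}$ is the first point after $u_i$ with $|u_{i+1}-u_i|=s$, as long as there is one. Each step has at most $Cs$ possible values, and $|\g|\le Cs^2(n+1)$. By (a) and (b),
\begin{equation}\label{skeleton}
\sum_{\g\text{ with skeleton }u_0,\dots,u_n}q(\g|B)\le C_s\prod_{i<n}Ce^{-\tau(u_{i+1}-u_i)},
\end{equation}
with $C$ independent of $s$. Taking $s$ large gives (c).

By the chain rule it suffices to prove (d) for $A=\{a\}$. We have $1-\pi(a|B)=\sum_{\g\ni a}q(\g|B)$, the sum being over contours. By (a), $\pi(a|B\cup B')-\pi(a|B)$ is at most the contribution to this sum of the contours which meet $B'$. We conclude by (c) and $\pi(a|B)\ge c$. \qed

\medskip
We now construct the shape of the critical droplets. Put $\Phi(A)=\int_A|x|^{-1}dx$, and write $\Phi(\g)$ when $A$ is the region enclosed by $\g$. Note that $\Phi(A)\le C\sqrt{\operatorname{area}A}$.

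\begin{lemma}\label{shape}
There are a convex body $E$, with the symmetries of the square and with continuous positive curvature, and a $C^1$ map $t:\mathbb R^2\setminus\{0\}\to\partial W$, homogeneous of degree zero, such that
\begin{enumerate}
\item[(i)] the outer normal to $W$ at $t(x)$ is the counterclockwise unit tangent $\nu(x)$ to the dilate of $\partial E$ through $x$;
\item[(ii)] $\operatorname{curl}t(x)=\la/|x|$.
\end{enumerate}
\end{lemma}

\noindent{\bf Proof.}
In the octant $0\le z_2\le z_1$ the curve $\partial W$ is given by $z_1-z_2=\theta$, $z_1+z_2=\psi(\theta)$, $0\le\theta\le\tau_0$. Define $x(\theta)$ by
\[
x_1+x_2=e^{(\psi(\theta)-\tau_0)/\la},\qquad x_1-x_2=\frac1\la\int_0^\theta e^{(\psi(\theta')-\tau_0)/\la}d\theta'.
\]
By \eqref{lambda} this curve runs in the same octant from the diagonal to $(1,0)$, and $x'=\la^{-1}|x|\,z'$. Its tangent is thus parallel to that of $\partial W$, and it meets the diagonal and the axis orthogonally. Reflections complete it to the boundary of a convex body $E$ with continuous positive curvature. Extend $z$ to $\partial E$ by symmetry, and then to a function homogeneous of degree zero. In the coordinates $(\rho,\theta)\mapsto\rho x(\theta)$,
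\[
\operatorname{div}z=\frac{\det(x,z')}{\rho\det(x,x')}=\frac\la{|\rho x|}.
\]
Since $W$ is invariant under the rotation by $\pi/2$, we can take for $t$ the rotation of $z$ by $\pi/2$. \qed

\medskip
Let $\rho$ be the norm with unit ball $E$, and let $\tau(\Gamma)$ be the length of a curve $\Gamma$ in the norm $\tau$. Since $t$ is bounded, Green's formula gives
\begin{equation}\label{green}
\la\Phi(A)=\oint_{\partial A}t\cdot dx\le\tau(\partial A),
\end{equation}
with equality only if $\partial A$ is almost everywhere tangent to $\nu$.

\begin{definition}
A closed curve is $\delta$-round with radius $R$ if it can be parametrized so as to stay within distance $\delta R$ of a point moving once, monotonically, around $R\,\partial E$. We denote by $\cD_R$ the set of contours which surround the origin and lie in $\{R/2\le\rho\le4R\}$.
\end{definition}

We always take $\delta$ so small that $\delta$-round contours with radius in $[R,2R]$ belong to $\cD_R$. The other contours obey a Peierls bound.

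\begin{lemma}\label{peierls}
For each $\delta>0$ the sum of $q(\g)e^{\la\Phi(\g)}$ over the contours of length $L$ through a given point which are not $\delta$-round is at most $Ce^{-cL}$, uniformly in the point.
\end{lemma}

\noindent{\bf Proof.}
We claim that for some $\eta>0$ every closed polygon $P$ with $\la\Phi(\conv P)>(1-\eta)\tau(P)$ is $\delta/2$-round with radius $\tau(P)/\tau(\partial E)$. Otherwise take counterexamples $P_k$ with $\eta\to0$, scaled to $\tau(P_k)=1$ and parametrized by $\tau$-length. They stay in a bounded region because $\Phi(\conv P_k)\ge c$. A subsequence converges uniformly to a closed curve $\Gamma$, whose convex hull $A$ satisfies
\[
1\le\la\Phi(A)\le\tau(\partial A)\le\tau(\Gamma)\le1 .
\]
Here we used that, in any norm of the plane, a closed curve is at least as long as the boundary of its convex hull. Equality in \eqref{green} forces $\rho$ to be constant on $\partial A$, so $A$ is a dilate of $E$. By strict convexity $\Gamma$ covers $\partial A$. Having the same length, it runs once around it, which is a contradiction.

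Let now $P$ be the closed polygon through the skeleton $u_0,\dots,u_n$ of $\g$, so that $\tau(P)\ge cns$. The contour lies in the $s$-neighborhood of $\conv P$, hence $\Phi(\g)\le\Phi(\conv P)+Cs\sqrt{n+1}$. If $n$ is large and $\g$ is not $\delta$-round, the claim gives $\la\Phi(\conv P)\le(1-\eta)\tau(P)$. By \eqref{skeleton} such contours contribute at most
\[
C_s(Cs)^ne^{-c\eta sn+Cs\sqrt{n+1}},
\]
which is at most $Ce^{-n}$ for a large fixed $s$. Recall that $L\le Cs^2(n+1)$. \qed

\medskip
For $\kappa\in\mathbb R$ define the droplet partition function
\[
Z_R(\kappa)=\sum_{\g\in\cD_R}q(\g)\,e^{\la\Phi(\g)+\kappa|\g|/R}.
\]
Theorem \ref{droplet} below, whose proof uses only the three lemmas above, states that $Z_R(\kappa)$ is of order $\sqrt R$.

The difference between $1/|x|$ and its average over the unit square centered at $x$ is $O(|x|^{-3})$ off the axes and $O(|x|^{-2})$ on them, so it is summable. Therefore
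\begin{equation}\label{riemann}
2\beta m\,h(I(\g))=\la\Phi(\g)+
\begin{cases}O(\log|\g|)&\text{for every contour},\\ G(R)+O(1)&\text{for }\g\in\cD_R.\end{cases}
\end{equation}
Also $G$ varies by $O(1)$ on $[R,2R]$. So the series in \eqref{series} converges if and only if $\sum_j2^{j/2}e^{G(2^j)}$ does.

\medskip\noindent{\bf Proof of Theorem \ref{exist}.}
Let $h_n=h\mathbf 1_{\La_n}$ and $\mu_n=\mu^-_{h_n}$. By FKG, $\mu_n$ lies between $\langle\cdot\rangle^-_{\La_n,h}$ and $\mu^-_h$, so $\mu_n\to\mu^-_h$. Since $\mu_n$ has a bounded density with respect to $\mu^-$, almost surely its plus clusters are finite and finitely many contours surround any site.

Let $\cP_\g$ be the event that the spins of $\partial\g$ are plus inside $\g$ and minus outside. Put $D=I(\g)\setminus\partial\g$. Flipping $I(\g)$ and interpolating in the field, we get
\[
\frac{\mu_n(\cP_\g)}{\mu_n(\s=-1\text{ on }\partial\g)}=e^{-2\beta J|\g|}
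\exp\Big(\beta\int_0^1\!\sum_{x\in I(\g)}h_n(x)\big[\langle\s(x)\rangle^+_{D,\theta h_n}-\langle\s(x)\rangle^-_{D,\theta h_n}\big]d\theta\Big).
\]
By FKG the denominator is at most $\pi(\g|\emptyset)$. By \eqref{dss} and \eqref{relax} the bracket is at most $2m+Ce^{-c\,d(x,\g)}$. Thus
\[
\mu_n(\cP_\g)\le q(\g)\exp\Big(2\beta m\,h(I(\g))+C\sum_{y\in\partial\g}\frac1{1+|y|}\Big).
\]
The last sum is at most $C\sqrt{|\g|}$ always, and at most $C|\g|/R$ on $\cD_R$. From \eqref{riemann}, Lemma \ref{peierls} and Theorem \ref{droplet} we obtain, uniformly in $n$ and $x$,
\begin{equation}\label{upper}
\sum_{\substack{\g\text{ not }\delta\text{-round}\\ x\in I(\g),\ |\g|\ge L}}\mu_n(\cP_\g)\le Ce^{-cL},
\qquad
\sum_{\g\in\cD_R}\mu_n(\cP_\g)\le C\sqrt R\,e^{G(R)}.
\end{equation}

Consider the local event that the origin is in a plus cluster of diameter at least $k$. Under $\mu_n$ it implies $\cP_\g$ for the outer boundary $\g$ of the cluster. By \eqref{upper} its $\mu^-_h$ probability is at most
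\[
Ce^{-ck}+C\sum_{2^j\ge ck}2^{j/2}e^{G(2^j)},
\]
which vanishes as $k\to\infty$. Under $\mu^+$ the origin is in an infinite plus cluster with positive probability, and by FKG the same holds under $\mu^+_h$. Hence $\mu^-_h\ne\mu^+_h$. \qed

\section{The partition function of critical droplets}\label{sec:3}

\begin{theorem}\label{droplet}
For every $\kappa\in\mathbb R$ there are $c,C>0$ such that, for all large $R$,
\[
c\sqrt R\le Z_R(\kappa)\le C\sqrt R .
\]
\end{theorem}

We orient contours counterclockwise. By \eqref{green} the terms of $Z_R(\kappa)$ are $q(\g)f(\g)$, where
\[
f(\g)=\exp\Big(\int_\g t\cdot dx+\frac{\kappa|\g|}R\Big).
\]
This factor is also defined for lines, and it is multiplicative under concatenation.

We begin with a constant vector $t$. Put $Y_k=\{y:|y_2|\le ky_1\}$ and $Y=Y_6$, and let $W_0$ be the arc of $\partial W$ where the outer normal is in $Y_2$. As $\partial W$ is smooth, $\tau(y)-t\cdot y\ge c|y|$ for $t\in W_0$ and $y\notin Y_3$.

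\begin{definition}
A cut of a line is a horizontal point $o$ on it, not an endpoint, such that the part before $o$ lies in $o-Y$ and the part after $o$ lies in $o+Y$. A bridge is a line between distinct horizontal points $x,x'$ which is contained in $(x+Y)\cap(x'-Y)$.
\end{definition}

Since $Y$ is a convex cone, any concatenation of bridges is a bridge. Splitting a line at all its cuts gives pieces without cuts, and those between two cuts are bridges.

\begin{lemma}\label{cuts}
There are $c,C>0$ such that, for $t\in W_0$, the sum of $q(\g)e^{t\cdot X(\g)}$ over the lines of length $L$ with at most $cL$ cuts is at most $Ce^{-cL}$.
\end{lemma}

\noindent{\bf Proof.}
Since $L\le Cs^2(n+1)$, it suffices to find $s$ and $\delta'>0$ such that the lines with $n$ skeleton steps and at most $k=\lceil\delta'n\rceil$ cuts contribute at most $Ce^{-cn}$. Call a step bad if it is not in $Y_3$. By \eqref{skeleton}, the lines with more than $n/100$ bad steps contribute at most $C_s(Cs)^ne^{-csn/100}$. We fix $s\ge6$ so large that this is at most $Ce^{-n}$, and consider the other lines.

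Call $i$ regular if every interval of steps beginning or ending at $u_i$ has a proportion at most $1/25$ of bad steps. By the one-sided maximal inequality there are at least $n/2$ regular indices. If $i$ is regular and $j>i$, then
\begin{equation}\label{regular}
u_j-u_i\in Y_4,\qquad (u_j-u_i)_1\ge s(j-i)/5,
\end{equation}
and symmetrically for $j<i$. Select $c_1n$ or more regular indices whose distances from each other and from $0,n$ exceed a large constant.

At a selected index $i$ we can create a cut as follows. Take a horizontal point $o_i$ within distance one of $u_i$. Let $a$ be the first point of $\g$ on the vertical line at distance $10s$ to the left of $o_i$. Let $a'$ be its last point on the vertical line at distance $10s$ to the right. By \eqref{regular}, the part of $\g$ before $a$ lies in $o_i-Y_5$, the part after $a'$ lies in $o_i+Y_5$, and the part between them has bounded length. Replace the latter by the path which makes a half step to the right, moves vertically to the height of $o_i$, moves horizontally through $o_i$, moves vertically to the height of $a'$, and ends with a half step.

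Perform this operation at any $k$ of the selected indices and call $\g'$ the resulting line. Then $X(\g')=X(\g)$, and $q(\g')\ge C^{-k}q(\g)$ by Lemma \ref{weights}(a). By \eqref{regular} and the spacing of the indices, the $k$ points $o_i$ are cuts of $\g'$. A cut $o$ of $\g'$ farther than a large constant from all these points is also a cut of $\g$. Indeed $o\in o_i\pm Y_5$, so the piece removed near $o_i$ lies in $o\mp Y$. Hence $\g'$ has at most $Ck$ cuts.

To recover $\g$ and the $k$ indices from $\g'$ it is enough to specify a subset of the cuts and $k$ paths of bounded length, which leaves at most $C^k$ possibilities. By Lemma \ref{weights}(b) the sum of $q(\g')e^{t\cdot X(\g')}$ over all $\g'$ with $|X(\g')|\le s(n+1)$ is at most $Cn^2$. The contribution we are estimating is therefore at most $Cn^2\,C^k(k/c_1n)^k$. This is exponentially small if $\delta'$ is small. \qed

\medskip
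A line with at least one cut splits at its first and last cuts as $\g=\eta\,\xi\,\eta'$. Here $\eta,\eta'$ have no cuts and $\xi$ is a bridge or is trivial. The two sides of a cut lie in opposite cones, so Lemma \ref{weights}(d) gives
\begin{equation}\label{split}
q(\g)\le Cq(\eta)q(\xi)q(\eta').
\end{equation}

\begin{lemma}\label{renewal}
There is a translation invariant weight $w\ge0$ on bridges such that
\begin{equation}\label{factor}
q(\xi)=\sum w(\xi^1)\cdots w(\xi^k),
\end{equation}
the sum being over all ways of writing $\xi$ as a concatenation of bridges. Uniformly in $t\in W_0$,
\begin{equation}\label{prob}
\sum_\xi w(\xi)e^{t\cdot X(\xi)}=1,\qquad\sum_\xi w(\xi)e^{t\cdot X(\xi)+c|\xi|}\le C.
\end{equation}
The mean of $X$ under the probability $w(\xi)e^{t\cdot X(\xi)}$ is an outer normal to $W$ at $t$.
\end{lemma}

\noindent{\bf Proof.}
Split $\xi$ at all its cuts into $\xi_1,\dots,\xi_n$. Put
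\[
p_i(k)=q(\xi_i|\xi_{i-k}\cup\dots\cup\xi_{i-1})\quad(0\le k<i),\qquad p_i(-1)=0.
\]
By Lemma \ref{weights}(a), $p_i$ is nondecreasing and $q(\xi)=\prod_ip_i(i-1)$. By Lemma \ref{weights}(d) and the cone condition, $p_i(i-1)\le p_i(k)\exp(Ce^{-ck})$.

Let $M_1,\dots,M_n$ be independent with $\mathbb P(M_i\le k)=p_i(k)/p_i(i-1)$. Call $j\in\{1,\dots,n-1\}$ a renewal if $M_i<i-j$ for all $i>j$, and define $w(\xi)=q(\xi)\,\mathbb P(\text{no renewal})$. We have
\[
q(\xi)\,\mathbb P(M_i=k_i\text{ for all }i)=\prod_i\big(p_i(k_i)-p_i(k_i-1)\big),
\]
and the $i$th factor depends only on $\xi_{i-k_i},\dots,\xi_i$. Splitting at the renewals gives \eqref{factor}.

To look for a renewal, test $j=1$ by inspecting $M_{j+1},M_{j+2},\dots$, and at the first $i$ with $M_i\ge i-j$ start again with $j=i$. Each test uses fresh variables. It succeeds with probability at least $c$, and it fails at its $k$th inspection with probability at most $Ce^{-ck}$. Hence $w(\xi)\le Ce^{-cn}q(\xi)$. Use this and Lemma \ref{weights}(b) for bridges with many cuts, and Lemma \ref{cuts} for the others. This proves the inequality in \eqref{prob}.

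Thus $F(t)=\sum_\xi w(\xi)e^{t\cdot X(\xi)}$ is smooth near $W_0$. By \eqref{factor},
\[
\sum_\xi q(\xi)e^{t\cdot X(\xi)}=\sum_{k\ge1}F(t)^k.
\]
The left side is finite in the interior of $W$, so $F\le1$ on $W_0$ by continuity. Suppose $F(t)<1$ for some $t\in W_0$. Then $F(t')<1$ for a nearby $t'\notin W$. By \eqref{split} and Lemma \ref{cuts} the sum of $q(\g)e^{t'\cdot X(\g)}$ over all lines is finite, contradicting Lemma \ref{weights}(b). So $F=1$ on $W_0$ and $\nabla F$ is normal to $W_0$. It points outwards because $X(\xi)_1\ge1$. \qed

\medskip
The next lemma replaces a local limit theorem when the steps depend on the position.

\begin{lemma}\label{nash}
Let $K$ be a nonnegative kernel on $\Z^2$ whose row and column sums are at most some $a<1$. Suppose that $K(x,x')=0$ unless $x_1'>x_1$, that $K(x,x')\le Ce^{-c|x'-x|}$, and that $K(x,x+e_1)$ and $K(x,x+e_1+e_2)$ are at least $c$. Then $\cG=\sum_{n\ge0}K^n$ has sum at most one over any vertical line, in either variable, and
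\[
\cG(y,z)\le C'(1+z_1-y_1)^{-1/2}\qquad(z_1\ge y_1),
\]
with $C'$ depending only on $c$ and $C$.
\end{lemma}

\noindent{\bf Proof.}
The first assertion holds because the sub-Markov chains given by $K$ and its transpose visit each vertical line at most once. Take $y=0$. Put $\varphi=\cG(0,\cdot)$, a summable function, and $N(r)=\sum_{x_1<r}\varphi(x)^2$. For $x'_1\ge1$ we have $\varphi(x')=\sum_x\varphi(x)K(x,x')$. Lagrange's identity then gives
\[
\varphi(x')^2+c^2\big(\varphi(x'-e_1)-\varphi(x'-e_1-e_2)\big)^2\le\sum_x\varphi(x)^2K(x,x').
\]
Multiply by $\chi(x')=\min(x'_1/r,1)$ and sum. As the row sums are at most one,
\[
c^2\sum_{x_1\ge r}\big(\varphi(x)-\varphi(x-e_2)\big)^2\le\sum_{x,x'}\varphi(x)^2K(x,x')\big(\chi(x')-\chi(x)\big)\le\frac CrN(r).
\]
The restriction $\varphi_l$ of $\varphi$ to $\{x_1=l\}$ has $\|\varphi_l\|_1\le1$. Therefore $\|\varphi_l\|_2^4\le\|\varphi_l\|_\infty^2\le2\|\varphi_l\|_2\|\nabla\varphi_l\|_2$, that is $\|\varphi_l\|_2^6\le4\|\nabla\varphi_l\|_2^2$. By H\"older's inequality,
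\[
N(2r)-N(r)\le Cr^{2/3}\big(N(r)/r\big)^{1/3}.
\]
Since $N(1)=1$, induction over powers of two gives $N(r)\le C\sqrt r$. The same bound holds for the transposed kernel. Adding up the horizontal increments along a path, we find
\[
z_1\,\cG(0,z)=\sum_{x,x'}\cG(0,x)\,(x'_1-x_1)K(x,x')\,\cG(x',z).
\]
The middle kernel is bounded on $\ell^2$, and only $0\le x_1<x_1'\le z_1$ contribute. So the right side is at most $C\sqrt{z_1}$. \qed

\medskip
On the sector $S=\{x_2<-|x_1|\}$ the slope of $\nu$ is between $-1$ and $1$. Hence $t(x)\in W_0$ on a slightly wider closed convex cone $\Omega$, with the origin removed.

\begin{lemma}\label{arcs}
There is $\varepsilon>0$ such that the following holds for large $R$. Let $D\subset\Omega\cap\{\rho\ge R/4\}$ have diameter at most $\varepsilon R$, and let $Z_D(y,z)$ be the sum of $q(\g)f(\g)$ over the lines from $y$ to $z$ in $D$. Then $Z_D(y,z)\le C(1+|z-y|)^{-1/2}$, and the sum of $Z_D$ over any vertical line, in either variable, is at most $C$.
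\end{lemma}

\noindent{\bf Proof.}
Choose $c_0>0$ so that the convex set $\Omega\cap\{x_2\le-c_0R\}$ contains $\Omega\cap\{\rho\ge R/4\}$. Within this proof, compose $t$ with the nearest point projection on this set. This changes nothing on $D$, and makes $t$ a $C/R$-Lipschitz map of the plane into $W_0$. If $x$ is either endpoint of a line $\g$, then
\begin{equation}\label{freeze}
|\log f(\g)-t(x)\cdot X(\g)|\le(C\diam\g+|\kappa|)\,|\g|/R .
\end{equation}
For $\diam\g\le\varepsilon R$, with $\varepsilon$ small, this error is absorbed by the exponential bounds in Lemmas \ref{cuts} and \ref{renewal}.

The horizontal points form a copy of $\Z^2$. On it define
\[
K(x,x')=e^{-C_1/R}\sum_{\xi:x\to x',\ \diam\xi\le\varepsilon R}w(\xi)f(\xi).
\]
By \eqref{prob}, \eqref{freeze} and $e^u-1\le|u|e^{|u|}$, the row and column sums of $K$ are at most $e^{-C_1/R}(1+C/R)$. This is less than one for a suitable constant $C_1$. The shortest bridges with displacements $e_1$ and $e_1+e_2$ have no cuts, so $w=q\geq c$ on them. Thus Lemma \ref{nash} applies.

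A bridge in $D$ is a concatenation of at most $\varepsilon R$ bridges, so the factors $e^{-C_1/R}$ cost only a constant. By \eqref{split}, \eqref{factor} and Lemma \ref{cuts},
\[
Z_D(y,z)\le Ce^{-c|z-y|}+C\sum_{y',z'}e^{-c|y'-y|}\,\cG(y',z')\,e^{-c|z-z'|}.
\]
Since $\cG(y',z')=0$ unless $z'-y'\in Y$, the assertions follow from Lemma \ref{nash}. \qed

\medskip
A diagonal reflection followed by reversal of the line preserves $q$ and $f$. So the lemma also holds in the three rotated copies of $\Omega$, with horizontal lines in place of vertical ones in the two lateral copies.

\medskip\noindent{\bf Proof of the upper bound in Theorem \ref{droplet}.}
For any fixed $\delta$, the contours of $\cD_R$ which are not $\delta$-round contribute $o(1)$, by Lemma \ref{peierls}. The others are $2\delta$-round with a radius chosen from a bounded number of values comparable to $R$. After changing $\kappa$ and $\delta$, it is thus enough to bound the sum over the $\delta$-round contours with radius $R$, for some small $\delta$.

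Take equally spaced $p_1,\dots,p_N\in\partial E$, with indices modulo $N$. We choose $N$ so large that $\nu$ turns by less than $\pi/24$ between consecutive points, and that Lemma \ref{arcs} or a rotated version applies to the disc $\Delta_j$ with center $Rp_j$ and radius $2R|p_{j+1}-p_j|$. Then we take $\delta\ll1/N$. Fix a line through midpoints of edges, within distance one of $Rp_{j+1}$, which is vertical or horizontal as required by the lemma for $\Delta_j$. It is transversal to $R\,\partial E$. So we can choose on $\g$, in cyclic order, points $u_j$ on these lines, at positions corresponding to $Rp_j$ up to $C\delta R$.

Let $\mathcal C_j$ be the cone of directions within angle $\pi/6$ of $\nu(p_j)$, and put
\[
D_j=(u_j+\mathcal C_j)\cap(u_{j+1}-\mathcal C_{j+1})\subset\Delta_j .
\]
The part of $\g$ from $u_j$ to $u_{j+1}$ lies in $D_j$, apart from initial and final portions within distance $C\delta R$ of its ends. Write it as $\eta_j\g_j\eta_j'$, where $\g_j:y_j\to z_j$ is the maximal line in $D_j$ containing the middle portion. Consecutive sets $D_j$ lie in opposite cones with a common apex, and nonconsecutive ones are at distance at least $cR$. So Lemma \ref{weights}(d) gives
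\[
\pi(\g_1\cup\dots\cup\g_N|\emptyset)\le C\prod_j\pi(\g_j|\emptyset).
\]

We fix the $u_j$ and $\g_j$, and sum successively over the $\eta_j$ and $\eta'_j$ using the chain rule. By maximality, $y_j-u_j$ is within distance one of the complement of $\mathcal C_j$. Hence
\[
\tau(y_j-u_j)-t(p_j)\cdot(y_j-u_j)\ge c|y_j-u_j|-C.
\]
Moreover $\log f(\eta_j)\le t(p_j)\cdot(y_j-u_j)+C\delta|\eta_j|$ for large $R$. Apply Lemma \ref{weights}(b) when $|\eta_j|$ is at most a large constant times $|y_j-u_j|$, and Lemma \ref{weights}(c) otherwise. For small $\delta$ we get, uniformly in $B$,
\[
\sum_{\eta_j}q(\eta_j|B)f(\eta_j)\le Ce^{-c|y_j-u_j|},
\]
and likewise for $\eta_j'$. The sum over $\g$ is therefore at most
\[
C\sum_{u_1,\dots,u_N}\prod_{j=1}^N\Theta_j(u_j,u_{j+1}),\qquad
\Theta_j(u,u')=\sum_{y,z}e^{-c|y-u|}Z_{\Delta_j}(y,z)e^{-c|u'-z|}.
\]
By Lemma \ref{arcs}, $\Theta_N(u_N,u_1)\le CR^{-1/2}$ and $\sum_{u_{j+1}}\Theta_j(u_j,u_{j+1})\le C$. There are at most $CR$ choices of $u_1$, and the bound $C\sqrt R$ follows. \qed

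\medskip\noindent{\bf Proof of the lower bound in Theorem \ref{droplet}.}
Let $u$ and $v$ be vertices of the dual square lattice on the left and right boundary half-lines of $S$. An arch from $u$ to $v$ is a line from $u+e_1/2$ to $v-e_1/2$ contained in $S\cap\{R/2\le\rho\le4R\}$. Let $V(u,v)$ be the sum of $qf$ over these arches. We claim that, for some constant $A$,
\begin{equation}\label{arch}
\sum_{v:\,|\rho(v)-\rho(u)|\le2A\sqrt R}V(u,v)\ge c\qquad\text{if }R\le\rho(u)\le2R.
\end{equation}

Let $d_S(x)=-x_2-|x_1|$, the distance from $x\in S$ to the complement of $S$. Start a Markov chain at $x^0=u+(M+\frac12)e_1$, where $M$ is a large integer. From $x^k$ it follows a bridge $\xi^k$ chosen with probability $w(\xi)e^{t(x^k)\cdot X(\xi)}$. Stop it at the first time $T$ when one of the following occurs:
\begin{enumerate}
\item[(1)] $x^T_1>0$ and $d_S(x^T)\le M$;
\item[(2)] $|\rho(x^T)-\rho(u)|>A\sqrt R$;
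\item[(3)] $|\xi^{T-1}|\ge\min\{d_S(x^{T-1}),R^{1/4}\}$.
\end{enumerate}
Before $T$ the chain is in $S\cap\{R/2\le\rho\le3R\}$, and each step increases the abscissa by at least one. Hence $T\le CR$.

By Lemmas \ref{shape} and \ref{renewal} the mean step at $x$ is parallel to $\nu(x)$, so it is orthogonal to $\nabla\rho(x)$. The Hessian of $\rho$ is $O(1/R)$ on $\{\rho\ge R/4\}$ and the steps have exponential tails. Thus the increments of $\rho(x^k)$ have conditional mean $O(1/R)$ and bounded variance. By Doob's and Markov's inequalities we can fix $A$ so that, for large $R$, event (2) and the event $\sum_{k<T}|\xi^k|^2>AR$ each have probability at most $1/10$.

While $x^k_1\le0$ we have $d_S=x_1-x_2$, a linear function with drift at least one. Afterwards $d_S=-x_1-x_2$, which has drift at most $-1$. So in the first stage $e^{-c\,d_S}$, and in the second $e^{c\,d_S}$, contracts in conditional mean by a fixed factor at each step, $d_S$ being extended linearly. The expected number of $k<T$ with $d_S(x^k)\in[j,j+1)$ is therefore at most $C$. For $j<M$ only the first stage contributes, and the number is at most $Ce^{-c(M-j)}$. Hence (3) has probability at most
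\[
C\sum_{j\ge M}e^{-cj}+C\sum_{0\le j<M}e^{-c(M-j)-cj}+CRe^{-cR^{1/4}},
\]
which is less than $1/10$ for $M$ and then $R$ large.

With probability at least $1/2$, then, the chain is stopped by (1) alone and $\sum|\xi^k|^2\le AR$. In that case $\prod_kf(\xi^k)\ge c\prod_ke^{t(x^k)\cdot X(\xi^k)}$, as in \eqref{freeze}. The concatenated bridge becomes an arch when horizontal segments of length at most $M$ are added at both ends. This costs a constant factor in $qf$, and each arch arises from at most $M+1$ bridges. Summing over the trajectories and using \eqref{factor} proves \eqref{arch}.

Let $U$ be a set of $\lfloor\sqrt R\rfloor$ consecutive vertices $u$ as in \eqref{arch}, and $U'$ the set of corresponding vertices $v$, so that $|U'|\le C\sqrt R$. Take four arches with ends $(u,v)$, $(u',v)$, $(u',v')$, $(u,v')$. By the diagonal reflections place them in the bottom, right, top and left sectors respectively, and join them at the four corners. This gives a contour in $\cD_R$ which determines the arches. By Lemma \ref{weights}(a) these contours have total weight at least
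\[
c\sum_{u,u'\in U}\Big(\sum_{v\in U'}V(u,v)V(u',v)\Big)^2
\ge\frac c{|U|^2|U'|^2}\Big(\sum_{u\in U,\,v\in U'}V(u,v)\Big)^4\ge c,
\]
by two applications of the Cauchy--Schwarz inequality and \eqref{arch}. There are at least $c\sqrt R$ disjoint choices of $U$, and they give distinct contours. \qed

\section{Restricted ensembles and uniqueness}\label{sec:4}

We complete the proof of Theorem \ref{test} by showing the converse of Theorem \ref{exist}.

\begin{theorem}\label{unique}
If the series in \eqref{series} diverges, the DLR measure is unique.
\end{theorem}

Given a positive integer $r$, put $\ell(x)=r+\lfloor|x|^{1/10}\rfloor$ and $B_x=x+\La_{\ell(x)}$. The restricted ensemble $\cR_r$ is the decreasing event that no site $x$ is in a plus cluster of diameter $\ell(x)$ or more. We compare the probability of a droplet with that of $\cR_r$. The terms of second order in the field are of size $\log R$, and it is essential that they cancel.

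\begin{lemma}\label{compare}
For each $r$ there are $c,C,R_0$ such that, if $R\ge R_0$, $\g\in\cD_R$ and $I(\g)\subset\La_n$,
\[
\mu_n(\cP_\g)\ge c\,\mu_n(\cR_r)\,q(\g)\,e^{2\beta m\,h(I(\g))-C|\g|/R}.
\]
\end{lemma}

\noindent{\bf Proof.}
We may assume $\mu^-(\cR_r)>0$. Write $\mu_{n,\theta}=\mu^-_{\theta h_n}$. Differentiating in $\theta$,
\begin{equation}\label{interp}
\frac{\mu_n(\cP_\g)}{\mu_n(\cR_r)}=\frac{\mu^-(\cP_\g)}{\mu^-(\cR_r)}
\exp\Big(\beta\int_0^1\sum_xh_n(x)\,\Delta_\theta(x)\,d\theta\Big),
\end{equation}
where $\Delta_\theta(x)=\mu_{n,\theta}(\s(x)|\cP_\g)-\mu_{n,\theta}(\s(x)|\cR_r)$. Given that all the spins of $\partial\g$ agree, they are minus with $\mu^-$ probability at least $1/2$. So $\mu^-(\cP_\g)\ge q(\g)/2$.

We first show that
\begin{equation}\label{restr}
\mu_{n,\theta}(\s(x)|\cR_r)\le\langle\s(x)\rangle^-_{B_x,\theta h_n}.
\end{equation}
Reveal the spins outside $B_x$, then those on its inner boundary, and continue by revealing all neighbors of the plus spins found in $B_x$. On $\cR_r$, either $x$ is revealed and is minus, or it lies in the unrevealed set $D\subset B_x$, which has minus boundary conditions. In the second case FKG shows that further conditioning on the decreasing event $\cR_r$ lowers the mean of $\s(x)$. Since $\langle\s(x)\rangle^-_{D,\theta h_n}$ increases with $D$, \eqref{restr} follows.

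Let $x\in I(\g)$. By FKG and \eqref{relax},
\[
\mu_{n,\theta}(\s(x)|\cP_\g)\ge\mu^+_{\theta h_n}(\s(x))\ge\langle\s(x)\rangle^+_{B_x,\theta h_n}-Ce^{-c\ell(x)}.
\]
The function $\phi(\theta)=\langle\s(x)\rangle^+_{B_x,\theta h_n}$ satisfies $\phi(0)\ge m$ and $|\phi''|\le Ch(B_x)^2$. The right side of \eqref{restr} equals $-\phi(-\theta)$. Therefore
\[
\Delta_\theta(x)\ge\phi(\theta)+\phi(-\theta)-Ce^{-c\ell(x)}\ge2m-Ch(B_x)^2-Ce^{-c\ell(x)}.
\]
As $h(B_x)=O(|x|^{-4/5})$, the two error terms multiplied by $h(x)$ are summable over $\Z^2$.

Let $x\notin I(\g)$. If $B_x\cap\partial\g=\emptyset$, then $\Delta_\theta(x)\ge0$ by FKG and \eqref{restr}. Otherwise FKG and \eqref{relax} give $\mu_{n,\theta}(\s(x)|\cP_\g)\ge-m-Ce^{-c\,d(x,\g)}$, while the right side of \eqref{restr} is at most $-m+Ch(B_x)$. For $R\ge R_0$ there are at most $C|\g|R^{1/5}$ such sites, and all have $|x|\ge cR$. Their contribution to the sum in \eqref{interp} is thus at least
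\[
-C|\g|R^{-1}-C|\g|R^{1/5}R^{-1}R^{-4/5}\ge-C|\g|/R .
\]
Inserting these bounds in \eqref{interp} proves the lemma. \qed

\medskip\noindent{\bf Proof of Theorem \ref{unique}.}
We start from the bound, uniform in $n$,
\begin{equation}\label{count}
\sum_{\g:\,0\in I(\g)}\mu_n(\cP_\g)\le C .
\end{equation}
To see it, condition on the outermost $\g$ surrounding the origin for which $\cP_\g$ occurs. Inside it the spins dominate $\mu^+$. If there are $k$ more such contours, then a minus circuit of diameter at least $k$ surrounds the origin inside $\g$. This event is decreasing, and its $\mu^+$ probability is at most $Ce^{-ck}$ by Lemma \ref{weights}(c). Summing over $k$ gives \eqref{count}.

Each contour belongs to a bounded number of the sets $\cD_{2^j}$. Combining \eqref{count}, Lemma \ref{compare}, \eqref{riemann} and the lower bound in Theorem \ref{droplet}, we find
\[
\mu_n(\cR_r)\sum_{R_r\le2^j\le cn}2^{j/2}e^{G(2^j)}\le C_r,
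\]
with $R_r$ and $C_r$ independent of $n$. The sum diverges with $n$, so $\mu_n(\cR_r)\to0$ for every $r$.

Outside $\cR_r$ there are a site $x$ and a contour $\g$ of diameter at least $\ell(x)$ such that $x\in I(\g)$ and $\cP_\g$ occurs. By the first bound in \eqref{upper}, which did not use the convergence of the series, the probability that some such $\g$ is not $\delta$-round is at most $\sum_xCe^{-c\ell(x)}\le Ce^{-cr}$. A $\delta$-round contour of diameter at least $r$ surrounds $\La_{cr}$. Hence, with probability at least $1-\mu_n(\cR_r)-Ce^{-cr}$, some $\cP_\g$ occurs with $\La_{cr}\subset I(\g)$. Conditioning on the outermost such contour, we get for $y\in\La_{cr}$
\[
\mu_n(\s(y))\ge\mu^+_{h_n}(\s(y))-2\mu_n(\cR_r)-Ce^{-cr}.
\]
By \eqref{relax}, $\mu^+_{h_n}(\s(y))-\langle\s(y)\rangle^+_{\La_n,h}\to0$. Letting $n\to\infty$ and then $r\to\infty$ yields $\mu^-_h(\s(y))\ge\mu^+_h(\s(y))$ for every $y$. By FKG this implies uniqueness. \qed

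\medskip\noindent{\bf Proof of Theorem \ref{main}.}
For $\beta\le\beta_c$ the spontaneous magnetization vanishes, and \eqref{dss} gives uniqueness. Let $\beta>\beta_c$.

If $h,h'\ge0$ and $h\le h'$ outside a finite set, then uniqueness for $h$ implies uniqueness for $h'$. Indeed, as observed in \cite{BCCP}, changing a field at finitely many sites transforms the DLR measures bijectively by a local density. So we may assume $h\le h'$ everywhere. Then $\mu^-_{h'}$ dominates $\mu^-_h=\mu^+_h$, hence also $\mu^+$, and almost surely every box is surrounded by a plus circuit. Conditioning on the outermost plus circuit in a much larger box shows that $\mu^-_{h'}$ dominates $\mu^+_{h'}$.

If $\alpha<1$, or $\alpha=1$ and $h^*\ge h_c$, the field \eqref{field} is at least $h_c/|x|$ outside a finite set. For the latter field $G=0$, and Theorem \ref{test} gives uniqueness. If $\alpha>1$, or $\alpha=1$ and $h^*<h_c$, the field \eqref{field} is at most $h_c/(|x|+1/\la)$ outside a finite set. For this field $G(n)=-4\log n+O(1)$, and Theorem \ref{test} gives a phase transition. \qed

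\section{Concluding remarks}

In two dimensions no value of $\beta$, $\alpha$ or $h^*$ remains undecided for the field \eqref{field}. By \eqref{green} and Lemma \ref{shape}, $\la$ is the minimum of $\tau(\partial A)/\Phi(A)$, attained at the dilates of $E$. This confirms the role of the Wulff problem anticipated in \cite{BCCP}. The minimum does not determine what happens at the threshold, however. The fields $h_c/|x|$ and $h_c/(|x|+1/\la)$ lead to the same variational problem and lie on opposite sides of the transition.

We have proved nothing new for $d\ge3$. The same approach to the critical amplitude would require the free energy of a closed random surface far beyond its leading order, and the renewal structure of Section \ref{sec:3} is not available for surfaces. We have also not shown that $\mu^\pm_h$ are the only extremal DLR measures in the region of coexistence.

\end{document}
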